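# Recolouring twelve facets: a short proof of the Kolpakov–Martelli–Tschantz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolpakov, Martelli and Tschantz proved that for every $n\ge1$ some closed hyperbolic 3-manifold made of $16n$ right-angled dodecahedra bounds geometrically a 4-manifold made of $32n$ right-angled 120-cells. Their proof rests on a computer search. We give a short proof by hand: we change the classical five-colouring of the 120-cell on twelve facets, and write down one gluing rule that works for all $n$. A small variation halves the number of 120-cells.

## 1. Introduction

Let $D$ and $Z$ be the regular right-angled hyperbolic dodecahedron and 120-cell. Their volumes are $V_D=4.3062\ldots$ and $V_Z=\frac{34}{3}\pi^2$.

**Theorem** (Kolpakov–Martelli–Tschantz [KMT]). *For every $n\ge 1$ there is a compact connected orientable hyperbolic 4-manifold $M_n$, tessellated by $32n$ copies of $Z$, whose boundary $N_n$ is totally geodesic, connected, orientable and tessellated by $16n$ copies of $D$. In particular, $\operatorname{Vol}N_n=16nV_D$ and $\operatorname{Vol}M_n=32nV_Z$.*

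**Previous work.** Long and Reid [LR] found infinitely many geometrically bounding manifolds in every dimension, by cutting along one-sided geodesic hypersurfaces. The proof in [KMT] combines this idea with the colouring method of Vesnin [V] and Davis–Januszkiewicz [DJ]. It starts from a non-orientable colouring of $D$ in the computer-generated table of Garrison and Scott [GS], and extends it over $Z$ by a Mathematica search. It then assembles $n$ polytopes, using the table again to preserve non-orientability, and cuts the resulting closed manifold open.

Ma and Zheng built on this to obtain examples with many different Betti numbers [MZ2]. They also classified the orientable small covers of $Z$ by computer [MZ1]. The constructions of Martelli [M] and Chu–Kolpakov [CK] apply to many more 3-manifolds, but do not give the count $32n$. For instance, the bound in [M] is $2^{44}$ copies of $Z$ per dodecahedron. I know of no earlier proof of the theorem that avoids a computer search.

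**What is new.** We give the required colouring by a formula, and verify it in four short cases (§3). The manifolds then come from a single gluing (§4). The proof needs no computer, no tables and no theory of induced or non-orientable colourings. Its only input is the standard description of $Z$ recalled in §2. In §5, which is not needed for the theorem, we show that the same $N_n$ also bounds a manifold made of $16n$ copies of $Z$.

We keep the gluing method of [V, DJ] and, in a direct form, the cutting idea of [LR, KMT]. The five-colouring we start from is Schoute's classical partition of the vertices of the 600-cell into five 24-cells, and it appears in [GS, KMT]. Lin and Martelli [LM] use quaternion cosets to describe a different colouring of $Z$, with values in $\mathbb F_2^7$, for another purpose.

## 2. The 120-cell

Put $\varphi=(1+\sqrt5)/2$. The binary tetrahedral group is the group of 24 unit quaternions
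$$T=\{\pm1,\ \pm i,\ \pm j,\ \pm k,\ \tfrac12(\pm1\pm i\pm j\pm k)\}.$$
The binary icosahedral group $I$ consists of $T$ and the 96 quaternions whose coordinates are an even permutation of $\frac12(\pm\varphi,\pm1,\pm\varphi^{-1},0)$. We use the following standard facts; see [C], [MZ1, §3] and [LM, §2.1].

- $I/\{\pm1\}\cong A_5$.
- We can centre $Z$ in the ball model so that its facets $F_g$ lie in the directions $g\in I$. Orthogonal maps preserving $I$ are symmetries of $Z$.
- Each facet is a copy of $D$, and four facets meet at each vertex.
- Distinct facets $F_g,F_h$ meet exactly when $\langle g,h\rangle=\operatorname{Re}(g^{-1}h)=\varphi/2$. They then share a pentagon, and we call $g,h$ *adjacent*. Three pairwise adjacent facets share an edge.

Identify $D$ with $F_1$. Let $S$ be the set of the twelve elements adjacent to $1$. They form an icosahedron. They are the quaternions $\frac12(\varphi+p)$ for which the imaginary vector $p$ belongs to one of the three *rectangles*
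$$(\pm1,\pm\varphi^{-1},0),\qquad(0,\pm1,\pm\varphi^{-1}),\qquad(\pm\varphi^{-1},0,\pm1).$$
Call an element of $S$ *positive* if the two nonzero coordinates of $p$ have the same sign, and *negative* otherwise. We need three observations. The first two follow from the fact that $\frac12(\varphi+p)$ and $\frac12(\varphi+q)$ are adjacent exactly when $p\cdot q=\varphi^{-1}=1-\varphi^{-2}$.

**(A)** Adjacent elements in the same rectangle differ only in the sign of the entry $\pm\varphi^{-1}$. So one is positive and the other is negative.

**(B)** Elements in different rectangles are adjacent exactly when their common nonzero coordinate has the same sign. So two or three pairwise adjacent elements in different rectangles belong to a triple
$$(\varepsilon_1,\varepsilon_2\varphi^{-1},0),\quad(0,\varepsilon_2,\varepsilon_3\varphi^{-1}),\quad(\varepsilon_1\varphi^{-1},0,\varepsilon_3),\qquad \varepsilon_1,\varepsilon_2,\varepsilon_3\in\{\pm1\}.$$
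Such a triple has one or three positive members. All its members are adjacent to
$$u=\tfrac12(1+\varepsilon_1i+\varepsilon_2j+\varepsilon_3k)\in T\setminus\{1\},$$
because $\frac14(\varphi+1+\varphi^{-1})=\varphi/2$.

**(C)** For $x\in S$, the facets $D$ and $F_{x^2}$ meet $F_x$ in opposite faces. Indeed, $x^{-1}$ and $x$ have opposite imaginary parts, so $F_{x^{-1}}$ and $F_x$ meet $F_1$ in opposite faces. Now multiply on the left by $x$.

## 3. The colouring

Number the five cosets $gT$ by $0,\dots,4$, giving $T$ the number $0$. Let $c(g)$ be the number of $gT$. Elements of $T$ have rational real part, so *adjacent elements have different values of $c$*. This is the classical five-colouring.

For $x\in S$, the real parts $\varphi/2$ of $x$ and $(\varphi-1)/2$ of $x^2$ are irrational, and $x$ is adjacent to $x^2$. So $c(x)$ and $c(x^2)$ are nonzero and distinct. Let $\pi(x)$ be the splitting of $\{1,2,3,4\}$ into two pairs, one of which is $\{c(x),c(x^2)\}$.

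**Lemma 1.** *The splitting $\pi(x)$ depends only on the rectangle of $x$, and the three rectangles give the three different splittings.*

*Proof.* The simple group $I/\{\pm1\}$ acts on the five cosets as $A_5$. So $T/\{\pm1\}$ acts faithfully on $\{1,2,3,4\}$ as $A_4$. For $h\in T$ we have $hgh^{-1}T=hgT$, and hence $\pi(hxh^{-1})=h\cdot\pi(x)$.

Conjugations by $i,j,k$ are the half-turns about the coordinate axes. They carry $x$ to the other three elements of its rectangle. They act on $\{1,2,3,4\}$ as double transpositions, which fix every splitting.

Conjugation by $\frac12(1+i+j+k)$ permutes the axes cyclically, and hence also the rectangles. It acts on $\{1,2,3,4\}$ as a 3-cycle, which permutes the three splittings cyclically. ∎

Let $V=\mathbb F_2^5$, with basis $e_0,\dots,e_4$, and put $t=e_1+e_2+e_3+e_4$. The *weight* of a vector is its number of nonzero coordinates.

**Definition.** For $g\notin S$, put $\lambda(g)=e_{c(g)}$. For $x\in S$, put
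$$\lambda(x)=e_0+e_r+e_s,$$
where $\{r,s\}$ is the pair of $\pi(x)$ that contains $4$ if $x$ is positive, and the other pair if $x$ is negative. We call $\lambda(g)$ the *colour* of $g$ and of $F_g$.

By Lemma 1, each of the six vectors $e_0+e_r+e_s$ with $1\le r<s\le4$ is used on exactly two elements $x,x^{-1}$ of $S$. Different rectangles use different colours. By (A), the colours of adjacent elements in the same rectangle add up to $t$.

**Lemma 2.** *At every vertex of $Z$, the four colours are linearly independent.*

*Proof.* Adjacent facets have different colours. We have just seen this inside $S$. Outside $S$ it is a property of $c$. In the mixed case, the two weights are $3$ and $1$.

All colours have odd weight, so an odd number of them cannot sum to zero. It remains to show that the sum of all four is nonzero. We argue by the number of facets at the vertex that are indexed by $S$. This number is at most three, since an icosahedron has no four pairwise adjacent vertices.

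*None.* The colours are four distinct basis vectors.

*One, say $F_x$.* The vertex lies on none of the five faces of the dodecahedron $F_x$ that surround $F_x\cap D$. It therefore lies on the opposite face, and so on $F_{x^2}$ by (C). Hence the other three colours are distinct basis vectors which include $e_{c(x^2)}$ but not $e_{c(x)}$. Their sum is not $\lambda(x)$, whose coordinates in positions $c(x)$ and $c(x^2)$ are equal by definition.

*Two, say $F_x$ and $F_y$.* If $x,y$ are in the same rectangle, their colours add up to $t$, which is not a sum of two basis vectors.

Otherwise, take $u$ as in (B). Exactly five facets are adjacent to both $F_x$ and $F_y$, one for each edge of the pentagon $F_x\cap F_y$. One is $D$ and two are indexed by $S$. Our vertex lies on none of these three, since a vertex of $D$ lies on three facets indexed by $S$. So it lies on the remaining two, one of which is $F_u$. The fourth facet at the vertex is adjacent to $F_u$, so its colour is a basis vector other than $\lambda(u)=e_0$. Thus exactly three of the four colours involve $e_0$, and the sum is nonzero.

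*Three.* We must show that these three colours do not add up to a basis vector. If two come from the same rectangle, the sum has the form $t+e_0+e_r+e_s$, which has weight $3$. Otherwise, by (B), an odd number of the three elements are positive. Then the sum involves both $e_0$ and $e_4$. ∎

The purpose of the recolouring is that the colour $e_0$ of $D$ and the colours of all its neighbours now lie in one hyperplane,
$$W=\{v\in V: v_1+v_2+v_3+v_4=0\}.$$

## 4. Proof of the theorem

Fix $a\in S$. The facets $F_a$ and $F_{a^{-1}}$ are disjoint. For $m\in\mathbb Z/n$, put
$$\rho_a(m)=-m,\qquad \rho_{a^{-1}}(m)=1-m,\qquad \rho_g(m)=m\ \text{ for all other } g\in I.$$
(This encodes a chain of $n$ polytopes, as used in [KMT, MZ2].) Let
$$\Omega=V\times\mathbb Z/n,\qquad \Omega_0=W\times\mathbb Z/n,\qquad \sigma_g(v,m)=(v+\lambda(g),\ \rho_g(m)).$$
Then $|\Omega|=32n$ and $|\Omega_0|=16n$. Each $\sigma_g$ is an involution of $\Omega$, and it preserves $\Omega_0$ when $g\in S\cup\{1\}$.

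**Construction.** Take a copy $Z_\omega$ of $Z$ for each $\omega\in\Omega$. Glue $Z_\omega$ to $Z_{\sigma_g\omega}$ by the identity map of $F_g$, for all $g$ and $\omega$, *except when $g=1$ and $\omega\in\Omega_0$*. Call the resulting compact space $M_n$.

*$M_n$ is a hyperbolic manifold with totally geodesic boundary.* Suppose that $z\in Z$ lies on exactly the facets $F_{g_1},\dots,F_{g_d}$. Near $z$, the polytope is one of the $2^d$ sectors into which $d$ orthogonal hyperplanes cut a hyperbolic ball.

At most one of $g_1,\dots,g_d$ is $a$ or $a^{-1}$, so $\sigma_{g_1},\dots,\sigma_{g_d}$ commute. These facets share a vertex, so their colours are independent by Lemma 2. The involutions therefore generate a group $(\mathbb Z/2)^d$ that acts freely on $\Omega$. If no gluing is omitted, the $2^d$ sectors indexed by an orbit fit together to form a ball.

A gluing is omitted only if $z\in D$ and the orbit meets $\Omega_0$. In that case $g_1,\dots,g_d\in S\cup\{1\}$, so the whole orbit lies in $\Omega_0$. All its gluings along $D$ are then omitted, and we get two half-balls with geodesic boundary.

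Hence $N_n=\partial M_n$ is a closed totally geodesic hypersurface. It is tessellated by the $16n$ copies of $D$ indexed by $\Omega_0$, glued to each other according to the involutions $\sigma_x$ with $x\in S$.

*$M_n$ and $N_n$ are orientable.* Orient $Z_{(v,m)}$ like $Z$ if $v$ has even weight, and oppositely otherwise. Every colour has odd weight, so every gluing joins oppositely oriented copies. This orients $M_n$, and hence its boundary.

*$N_n$ and $M_n$ are connected.* The ten elements of $S\setminus\{a,a^{-1}\}$ carry five different colours. These span $W$, because a proper subspace of $W$ has at most four vectors of odd weight. So the corresponding involutions generate all the translations $(v,m)\mapsto(v+w,m)$ with $w\in W$. Also $\sigma_{a^{-1}}\sigma_a(v,m)=(v,m+1)$. Thus the group generated by the $\sigma_x$ with $x\in S$ is transitive on $\Omega_0$, and $N_n$ is connected.

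Finally, for any $g\notin S\cup T$ we have $\lambda(g)\notin W$, so $\sigma_g$ exchanges $\Omega_0$ with its complement. Every copy of $Z$ therefore meets $N_n$ or is glued to a copy that does. So $M_n$ is connected. ∎

## 5. Halving the 4-manifold

**Proposition.** *The manifold $N_n$ is also the totally geodesic boundary of a compact connected orientable hyperbolic 4-manifold tessellated by $16n$ copies of $Z$.*

*Proof.* For $x\in S$, redefine $\lambda(-x)=\lambda(x)$ and $\rho_{-x}=\rho_x$. Since $-1\in T$, we now have $\lambda(-g)=\lambda(g)$ and $\sigma_{-g}=\sigma_g$ for all $g\in I$.

Any two elements of $S$ have positive inner product, so no element of $S$ is adjacent to an element of $-S$. Hence either a given vertex or its antipode avoids all the newly recoloured facets. These two vertices carry the same colours, so Lemma 2 still holds. Also, the four facets indexed by $\pm a^{\pm1}$ are pairwise disjoint.

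Repeat §4, omitting the gluings along both $F_1$ and $F_{-1}$ when $\omega\in\Omega_0$. The same argument gives a compact connected oriented manifold, made of $32n$ copies of $Z$, whose geodesic boundary is two copies of $N_n$. The map
$$\tau(z,v,m)=(-z,\ v+t,\ m)$$
respects the gluings, because $\sigma_{-g}=\sigma_g$ and $t\in W$. It is an isometric involution that exchanges the two boundary components.

It preserves orientation, because $-\mathrm{id}$ does so in dimension four and $t$ has even weight. A fixed point would have $z=-z$, so it would be the centre of a copy of $Z$. This is impossible, since $\tau$ sends each copy to a different one. The quotient by $\tau$ is the required manifold. ∎

The volume ratio is now $V_Z/V_D<26$, half of that in [KMT]. For $n=1$, examples with these cell counts can also be obtained by cutting open the computer-found small covers of [MZ1].
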